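\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fpb}{\overline{\mathfrak{p}}}

\begin{document}

\title[Spherical designs in planar lattices]{Spherical designs in planar lattices of arbitrary class number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bannai and Miezaki conjectured that no shell of a planar lattice is a spherical $w$-design, where $w$ is the number of roots of unity in the associated imaginary quadratic field. This analogue of Lehmer's conjecture was known for finitely many lattices, all of class number at most two. We prove it for almost all shells of every planar lattice, and for all shells when there is one class in each genus. We also show that the size of a counterexample satisfies a strong divisibility condition, which proves the conjecture in ranges that are uniform in the lattice. We do not prove the conjecture in full.
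\end{abstract}

\maketitle

\section{Introduction}

A nonempty finite subset $X$ of a sphere is a \emph{spherical $t$-design} if every polynomial of degree at most $t$ has the same mean on $X$ as on the sphere \cite{DGS}. For a circle centered at the origin of $\mathbb{C}$, the condition reads
\begin{equation*}
\sum_{\lambda\in X}\lambda^k=0\qquad(1\le k\le t).
\end{equation*}
Many designs arise as shells $L_n=\{\lambda\in L:|\lambda|^2=n\}$ of a lattice $L$, and their strength is governed by the vanishing of Fourier coefficients of cusp forms. The best known example is Lehmer's conjecture that $\tau(n)\neq0$, which holds if and only if no shell of $E_8$ is an $8$-design (see \cite{HP}).

Bannai and Miezaki studied the corresponding problem in the plane, where the cusp forms have complex multiplication. They proved in \cite{BM1} that no shell of $\mathbb{Z}^2$ is a $4$-design and that no shell of $A_2$ is a $6$-design. In \cite{BM2} they excluded $2$-designs for the lattices attached to the rings of integers of the other imaginary quadratic fields of class number $1$ or $2$. An elementary approach was given by Bannai, Miezaki and Yudin \cite{BMY}, and Pandey \cite{Pandey} treated all harmonic degrees in class number $1$.

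If a shell of a planar lattice is a $2$-design, then its matrix of second moments in lattice coordinates is an integral matrix proportional to the inverse of the Gram matrix. We may therefore assume throughout that the quadratic form $Q$ of $L$ is integral and primitive. We write its discriminant as $D=d_Kf^2$, where $d_K$ is the discriminant of $K=\mathbb{Q}(\sqrt D)$, and we let $w\in\{2,4,6\}$ be the number of roots of unity in $K$. The following conjecture was supported by computations of Shigezumi.

\begin{conjecture}[{Bannai--Miezaki \cite[Conj.~7.1]{BM2}}]\label{C:BM}
No shell of $L$ is a spherical $w$-design. If $w>2$, then some shells are $(w-2)$-designs, and all nonempty shells are $(w-2)$-designs only when $D=d_K$.
\end{conjecture}

For general $D$ the relevant theta series is a sum of several Hecke eigenforms. Its coefficients are no longer multiplicative, so one has to control cancellation between the eigenforms. We are able to do so outside a set of shells of density zero, but not for every shell.

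Let $G$ be the class group of discriminant $D$, let $h=|G|$, and let $H=G^2$ be the subgroup of squares. We call a nonempty shell $L_n$ \emph{symmetric} if $w>2$ and $f^2\mid n$. We call it \emph{sporadic} if it is a $2$-design and is not symmetric. Let $E_L(x)$ be the number of $n\le x$ for which $L_n$ is sporadic. Our main result is the following.

\begin{theorem}\label{T:Main}
Let $L$ be any planar lattice, normalized as above.
\begin{enumerate}
\item[(i)] Every symmetric shell is a $(w-1)$-design and is not a $w$-design. In particular, every shell that is a $w$-design is sporadic.
\item[(ii)] If $H$ is trivial, then $L$ has no sporadic shell.
\item[(iii)] If $H$ is nontrivial and $\ell$ is the least prime factor of $|H|$, then
\begin{equation*}
E_L(x)\ll_D \frac{x\,(\log\log x)^{h^2+1}}{(\log x)^{1-1/(2\ell)}}.
\end{equation*}
\item[(iv)] If $L$ has one sporadic shell, then for all large $x$
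\begin{equation*}
E_L(x)\gg_L \frac{x}{(\log x)^{1-1/(2|H|)}}.
\end{equation*}
\end{enumerate}
\end{theorem}

By a theorem of Bernays \cite{Bernays}, the number of nonempty shells of norm at most $x$ is asymptotic to a positive multiple of $x/\sqrt{\log x}$. Hence Theorem~\ref{T:Main} determines the exact strength of all but a proportion $(\log x)^{-1/4+o(1)}$ of these shells, in agreement with Conjecture~\ref{C:BM}. When $|H|$ is prime, for instance when $h$ is an odd prime, the exponents in (iii) and (iv) coincide. Any improvement of the exponent in (iii) would then prove the whole conjecture for $L$.

The next result is uniform in the lattice. We write $d(n)$ for the number of divisors of $n$.

\begin{theorem}\label{T:Uniform}
Suppose that $L_n$ is sporadic and is a $2m$-design, where $m\ge1$. Then there are a discriminant $D'=D/g^2$, a divisor $n_0$ of $n$, and an integer $r\ge1$ such that
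\begin{equation*}
(D')^m \;\Big|\; \binom{2m}{m}r,\qquad 2r\le |L_n|,\qquad 3r\le 2d(n_0).
\end{equation*}
The class group of $D'$ has an element of order greater than $2$. The integer $n_0$ has at least two distinct prime factors, and all of its prime factors split in $K$. If $n$ is squarefree, then $2r\le d(n_0)$.
\end{theorem}

\begin{corollary}\label{C:Ranges}
The second assertion of Conjecture~\ref{C:BM} is true. The first holds for the shell $L_n$ in each of the following cases.
\begin{enumerate}
\item[(i)] $w=6$, and either $n\le10^{30}$, or $|L_n|<629856$, or $n$ is squarefree with at most $19$ prime factors.
\item[(ii)] $w=4$, and either $n\le10^{16}$, or $|L_n|<6912$, or $n$ is squarefree with at most $12$ prime factors.
\item[(iii)] $w=2$, and either $d_K\nmid|L_n|$, or $|L_n|<44$, or $n$ is squarefree with at most $5$ prime factors.
\item[(iv)] $|d_K|$ exceeds an absolute constant and $n\le|d_K|^{\log\log|d_K|}$.
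\end{enumerate}
\end{corollary}

In Section~\ref{S:Four} we also prove the conjecture for all squarefree norms when $G$ has exponent $4$.

\section{Proofs of the main theorems}

Shells are stable under $\lambda\mapsto-\lambda$, so only even power sums need to be considered. We begin with a divisibility property. Its proof evaluates the design identity at a lattice vector, as in Venkov's work on strongly perfect lattices \cite{Venkov}.

\begin{proposition}\label{P:Div}
If $\gcd(n,D)=1$ and $L_n$ is a $2m$-design, then $D^m$ divides $\binom{2m}{m}|L_n|/2$.
\end{proposition}

The coprimality assumption can always be arranged, as the next lemma shows.

\begin{lemma}\label{L:Reduce}
Every nonempty shell $L_n$ is similar to a shell $L'_{n'}$, where $L'$ has a primitive form of discriminant $D'=D/g^2$ and $\gcd(n',D')=1$. Here $n'\mid n$, and every prime factor of $n/n'$ divides $D$. Moreover, $D'=d_K$ if and only if $f^2\mid n$.
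\end{lemma}

\begin{proof}
Let $p$ be a prime dividing $\gcd(n,D)$. Modulo $p$, the form $Q$ is a nonzero multiple of the square of a linear form. In a suitable basis we thus have $Q=ax^2+bxy+cy^2$ with $p\nmid a$, $p\mid b$ and $p\mid c$. Every vector of $L_n$ satisfies $p\mid x$.

If $p\nmid f$, then
$$p^{-1}Q(px,y)=pa\,x^2+bxy+(c/p)y^2$$
has discriminant $D$. It is primitive, because $D/p^2$ is not a discriminant. We replace $Q$ by this form and $n$ by $n/p$.

If $p\mid f$, then $p^2\mid c$. For odd $p$ this follows from $p^2\mid b^2-4ac$. For $p=2$ it follows from $(b/2)^2-ac\equiv0,1\pmod4$. Hence
$$p^{-2}Q(px,y)=ax^2+(b/p)xy+(c/p^2)y^2$$
is integral and primitive of discriminant $D/p^2$. We replace $Q$ by this form and $n$ by $n/p^2$.

Neither step changes the similarity class of the shell or the truth of the condition $f^2\mid n$. After finitely many steps the norm is prime to the discriminant, and at that point the condition says that the conductor is $1$.
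\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Div}]
Fix $\mu\in L_n$. For $\lambda\in L_n$, let $\theta_\lambda$ be the angle from $\mu$ to $\lambda$, and let $y_\lambda\in\mathbb{Z}$ be the determinant of $(\mu,\lambda)$ in a basis of $L$. Since $L$ has covolume $\sqrt{|D|}/2$, we have
$$|D|\,y_\lambda^2=n^2(2\sin\theta_\lambda)^2.$$
The trigonometric polynomial $(2\sin\theta)^{2m}$ has degree $2m$ and mean value $\binom{2m}{m}$. Therefore
$$|D|^m\sum_{\lambda\in L_n/\{\pm1\}}y_\lambda^{2m}=n^{2m}\binom{2m}{m}\frac{|L_n|}{2},$$
and the claim follows from $\gcd(n,D)=1$.
\end{proof}

We next express the power sums by Hecke characters. Let $\OO$ be the order of discriminant $D$, put $u=|\OO^\times|$, and identify $G$ with the group of classes of invertible $\OO$-ideals. We use the following standard facts \cite[\S\S7--9]{Cox}. Integral ideals of norm prime to $D$ are invertible and factor uniquely into prime ideals. The class group of a discriminant $D/g^2$ is a quotient of $G$. Prime ideals are equidistributed in $G$; we need this in the form given by the prime ideal theorem for ideal classes, which implies
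\begin{equation}\label{E:Mertens}
\sum_{N\fp\le x,\ [\fp]=C}\frac1{N\fp}=\frac1h\log\log x+O_D(1)\qquad(C\in G).
\end{equation}

Let $k$ be a positive multiple of $u$. The character $\lambda\OO\mapsto\lambda^k$ of the group of principal ideals extends to a character $\psi_k$ of the group of all invertible fractional ideals, since $\mathbb{C}^\times$ is divisible. For $n$ prime to $D$ we set
$$\Theta_k(n)=\sum_{\fb\subseteq\OO,\ N\fb=n}\psi_k(\fb)\,[\fb]\ \in\ \mathbb{C}[G].$$
This is a multiplicative function of $n$.

There is an invertible ideal $\fa$ such that $L$ is isometric to $(N\fa)^{-1/2}\fa$. We call $C=[\fa]^{-1}$ the class of $L$. The map $\lambda\mapsto\lambda\fa^{-1}$ sends the elements of $\fa$ of norm $nN\fa$ onto the integral ideals of norm $n$ in $C$, and it is $u$-to-one. Consequently,
\begin{equation}\label{E:Coeff}
\sum_{\lambda\in L_n}\lambda^k=0\quad\Longleftrightarrow\quad C\notin\supp\Theta_k(n).
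\end{equation}

We say that $n$ is \emph{admissible} if it is prime to $D$ and is the norm of an integral ideal. For an inert prime $p$ we have $\Theta_k(p^{2e})=p^{ke}$. For each split prime $p\nmid D$ we fix a factorization $p\OO=\fp\fpb$ and put
$$z_p=\psi_k(\fp)/\psi_k(\fpb),\qquad\gamma_p=[\fp]^2\in H.$$
Then
\begin{equation}\label{E:Euler}
\Theta_k(p^e)=\psi_k(\fpb)^e\,[\fpb]^e\sum_{i=0}^e(z_p\gamma_p)^i.
\end{equation}

\begin{lemma}\label{L:Nonzero}
The numbers $z_p$ are pairwise distinct, and none of them is a root of unity. If $n$ is admissible, then $\Theta_k(n)\ne0$, and the classes of all integral ideals of norm $n$ lie in one coset of $H$.
\end{lemma}

\begin{proof}
Write $(\fp/\fpb)^h=\alpha\OO$. Then $z_p^h=\alpha^k$ is an element of $K$ whose valuation is nonzero exactly at the two primes above $p$. This proves the first assertion. It follows from \eqref{E:Euler} that the sum of the coefficients of $\Theta_k(p^e)$ is nonzero. Taking the sum of the coefficients is a ring homomorphism, so $\Theta_k(n)\ne0$. The last assertion holds because $[\fp]=\gamma_p[\fpb]$.
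\end{proof}

A split prime $p\nmid D$ will be called \emph{active} if $\gamma_p\ne1$. Only active primes can cause cancellation.

\begin{lemma}\label{L:Core}
Suppose that $D<-4$, that $\gcd(n,D)=1$, and that $L_n$ is a $2m$-design with $m\ge1$. Let $n_0$ be the largest divisor of $n$ composed of active primes. Then there is a lattice $M$ of discriminant $D$ such that $M_{n_0}$ is a $2m$-design and $|M_{n_0}|\le|L_n|$. Moreover, $n_0$ has at least two distinct prime factors.
\end{lemma}

\begin{proof}
Here $u=2$, so \eqref{E:Coeff} applies to every positive even $k$. All integral ideals of norm $n/n_0$ lie in one class $B$. By Lemma~\ref{L:Nonzero},
$$\Theta_k(n)=c_k\,B\,\Theta_k(n_0)\qquad\text{with }c_k\in\mathbb{C}^\times.$$
Let $M$ be a lattice of class $CB^{-1}$. Unique factorization shows that $M_{n_0}$ is nonempty and that $|M_{n_0}|$ divides $|L_n|$. By \eqref{E:Coeff}, it is a $2m$-design.

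We cannot have $n_0=1$, since $\Theta_2(1)=1$. Suppose that $n_0=p^e$, and let $o$ be the order of $\gamma_p$. By \eqref{E:Euler}, the coefficient of $CB^{-1}$ in $\Theta_2(n_0)$ is a nonzero multiple of $1+z_p^{o}+\dots+z_p^{jo}$ for some $j\ge0$. This is nonzero by Lemma~\ref{L:Nonzero}, contrary to \eqref{E:Coeff}.
\end{proof}

The following lemma is the main step toward Theorem~\ref{T:Main}. Its point is that a fixed cofactor can cancel against only boundedly many primes.

\begin{lemma}\label{L:Count}
Suppose that $H\neq1$, and let $\ell$ be the least prime factor of $|H|$. The number of admissible $n\le x$ for which $\supp\Theta_2(n)$ is not a full coset of $H$ is
$$O_D\bigl(x(\log x)^{-1+1/(2\ell)}(\log\log x)^{h^2+1}\bigr).$$
\end{lemma}

\begin{proof}
Since $H\ne1$, we have $u=2$. We write $\Theta=\Theta_2$. For admissible $a$, let $\mathcal{B}(a)$ be the set of split primes $p\nmid aD$ for which the equality
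\begin{equation}\label{E:Grow}
\supp\Theta(ap)=[\fpb]\cdot\{1,\gamma_p\}\cdot\supp\Theta(a)
\end{equation}
fails. By \eqref{E:Euler}, if $p\in\mathcal{B}(a)$, then $-z_p$ is the ratio of two nonzero coefficients of $\Theta(a)$. The $z_p$ are distinct, so $|\mathcal{B}(a)|\le h^2$.

Let $x$ be large and put $y=(\log x)^3$. We discard every $n\le x$ that is divisible by $ap$ for some admissible $a$ and some $p\in\mathcal{B}(a)$ with $p>y$. We also discard every $n\le x$ that is divisible by the square of a prime $p>y$. The number of discarded integers is at most
$$\sum_{a\le x}\frac{h^2x}{ay}+\sum_{p>y}\frac{x}{p^2}\ll_D\frac{x}{(\log x)^2}.$$

Let $n\le x$ be admissible and not discarded. Each prime factor $p>y$ of $n$ divides $n$ exactly once, and is therefore split. Call $\gamma\in H$ \emph{frequent} if $\gamma=\gamma_p$ for at least $h$ such primes, and let $J$ be the subgroup generated by the frequent elements.

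Assume first that $J=H$. For every frequent $\gamma$ choose $h$ primes $p>y$ dividing $n$ with $\gamma_p=\gamma$. Let $p_1,\dots,p_s$ be all the chosen primes, and write $n=ap_1\cdots p_s$. Each integer $ap_1\cdots p_j$ is admissible, and $p_{j+1}\notin\mathcal{B}(ap_1\cdots p_j)$ because $n$ was not discarded. Since $\Theta(a)\ne0$, repeated use of \eqref{E:Grow} shows that $\supp\Theta(n)$ contains a translate of
$$\prod_{j=1}^s\{1,\gamma_{p_j}\}=\prod_{\gamma\text{ frequent}}\langle\gamma\rangle=H.$$
By Lemma~\ref{L:Nonzero}, the support is a full coset.

It remains to count the $n$ that give a fixed proper subgroup $J$. Such an $n$ has at most $h^2$ prime factors $p>y$ with $\gamma_p\notin J$. Put $\eta=1/\log\log x$, and define a multiplicative function $F$ as follows: $F(p^e)=1$ if $p\le y$ or if $p$ splits and $\gamma_p\in J$, and $F(p^e)=\eta$ otherwise. The integers to be counted satisfy $F(n)\ge\eta^{h^2}$.

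Every multiplicative function with $0\le F\le1$ satisfies
$$\sum_{n\le x}F(n)\ll\frac{x}{\log x}\exp\Biggl(\sum_{p\le x}\frac{F(p)}p\Biggr),$$
with an absolute implied constant \cite[Thm.~01]{HT}. Exactly $h/[H:J]$ classes have their square in $J$, and each split prime lies under two prime ideals. Thus \eqref{E:Mertens} gives
$$\sum_{p\le x}\frac{F(p)}p\le\log\log\log x+\frac{\log\log x}{2[H:J]}+O_D(1).$$
Since $[H:J]\ge\ell$, the lemma follows on dividing by $\eta^{h^2}$ and summing over $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
Let $L_n$ be nonempty, and let $L'$, $D'$ and $n'$ be as in Lemma~\ref{L:Reduce}. The shell is symmetric if and only if $D'\in\{-3,-4\}$.

In that case $L'$ is the ring of integers of $K$. Its shells are stable under the $w$-th roots of unity, so they are $(w-1)$-designs. Its class group is trivial, so \eqref{E:Coeff} and Lemma~\ref{L:Nonzero} show that the $w$-th power sum is nonzero, as first proved in \cite{BM1}. This gives (i).

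Now let $L_n$ be sporadic, so that $D'<-4$. Let $H'$ be the group of squares in the class group of $D'$; it is a quotient of $H$. Lemma~\ref{L:Core} shows that active primes exist for $D'$. Hence $H'\ne1$, which proves (ii).

The least prime factor of $|H'|$ is at least $\ell$, and the class number of $D'$ is at most $h$. The class of $L'$ contains an integral ideal of norm $n'$, but by \eqref{E:Coeff} it is not in $\supp\Theta_2(n')$. Thus $n'$ is one of the integers counted in Lemma~\ref{L:Count} for the discriminant $D'$. There are finitely many choices of $D'$, and $n=bn'$, where $b$ is composed of primes dividing $D$. The series $\sum b^{-1/2}$ over all such $b$ converges. The values $b>\sqrt x$ therefore contribute at most $\sum_{b>\sqrt x}x/b\ll_D x^{3/4}$ to $E_L(x)$. For $b\le\sqrt x$ we apply Lemma~\ref{L:Count} with $x/b$ in place of $x$ and sum over $b$. This proves (iii).

For (iv), fix a sporadic shell $L_n$, and let $\mathcal{P}$ be the set of split primes $p\nmid nD$ with $\gamma_p=1$. This set has density $\delta=1/(2|H|)$. For each class $B$ with $B^2=1$, fix a prime $p_B\in\mathcal{P}$ whose prime ideals lie in $B$. Let $a_1$ be a squarefree product of other primes of $\mathcal{P}$. All integral ideals of norm $a_1$ lie in one class $B$ with $B^2=1$, so all integral ideals of norm $a=a_1p_B$ are principal.

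An invertible integral ideal of norm $an$ is uniquely a product of invertible integral ideals of norms $a$ and $n$. Hence $L_{an}$ is the disjoint union of the sets $\alpha L_n$, where $\alpha$ runs through one generator of each integral ideal of norm $a$. It follows that $L_{an}$ is a $2$-design. It is not symmetric, since $\gcd(a,f)=1$. By Wirsing's mean value theorem \cite{Wirsing} and \eqref{E:Mertens}, the number of possible $a_1\le x$ is of the order
$$\frac{x}{\log x}\prod_{p\le x,\ p\in\mathcal{P}}\Bigl(1+\frac1p\Bigr)\asymp x(\log x)^{\delta-1}.$$
Distinct $a_1$ give distinct $a$, and (iv) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Uniform}]
We apply Lemma~\ref{L:Reduce} and then Lemma~\ref{L:Core}. This produces a lattice $M$ of discriminant $D'<-4$ and a $2m$-design $M_{n_0}$, where $n_0\mid n$ is prime to $D'$ and is composed of at least two active primes. In particular, the class group of $D'$ has an element of order greater than $2$.

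Put $r=|M_{n_0}|/2$, so that $2r\le|L_n|$. The divisibility is Proposition~\ref{P:Div}. The number $r$ counts those of the $d(n_0)$ integral ideals of norm $n_0$ that lie in a given class. Choose $p^e\,\|\,n_0$ with $e\ge1$, and write these ideals as $\fp^i\fpb^{\,e-i}\fb$. For fixed $\fb$, the class determines $i$ modulo the order of $\gamma_p$, which is at least $2$. Hence
$$r\le\frac{\lceil(e+1)/2\rceil}{e+1}\,d(n_0).$$
The fraction is at most $2/3$, and it equals $1/2$ when $e=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Ranges}]
Let $w>2$. Symmetric shells exist, since $Q(fx,fy)=f^2Q(x,y)$. The form $Q$ also represents a prime $p$, and $L_p$ is not sporadic by Theorem~\ref{T:Uniform}. If $L_p$ is a $2$-design, it is therefore symmetric, and so $f=1$. This proves the second assertion of the conjecture.

Now suppose that $L_n$ is a $w$-design, and apply Theorem~\ref{T:Uniform} with $2m=w$. The class number of $D'$ is at least $3$.

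(i) Here $D'=-3f_1^2$, and the class number is at most $2$ for $f_1\le5$ and for $f_1=7$. If $f_1=6$, then $108^3\mid20r$ gives $r\ge314928$. If $f_1\ge8$, then $r\ge192^3/20>314928$. Thus $|L_n|\ge629856$ and $d(n_0)\ge472392$. If $n$ is squarefree, then $d(n_0)\ge629856>2^{19}$. All prime factors of $n_0$ are congruent to $1$ modulo $3$. Maximizing $(e+1)^6/p^e$ for each such prime, we find
$$\frac{d(n_0)^6}{n_0}\le\frac{3^6}{7^2}\prod_{p\in\{13,19,31,37,43,61\}}\frac{64}p<1400.$$
Hence $n>472392^6/1400>10^{30}$.

(ii) Here $D'=-4f_1^2$, and the class number is at most $2$ for $f_1\le5$. Thus $r\ge144^2/6=3456$, so that $|L_n|\ge6912$ and $d(n_0)\ge5184$. If $n$ is squarefree, then $d(n_0)\ge6912>2^{12}$. All prime factors of $n_0$ are congruent to $1$ modulo $4$, so
$$\frac{d(n_0)^5}{n_0}\le\frac{3^5}{5^2}\cdot\frac{32}{13}\cdot\frac{32}{17}\cdot\frac{32}{29}<50.$$
Hence $n>5184^5/50>10^{16}$.

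(iii) Lemma~\ref{L:Reduce} and Proposition~\ref{P:Div} give $d_K\mid|L_n|$. The only negative discriminants greater than $-44$ with class number at least $3$ are $-23$, $-31$ and $-39$, and these are odd. Since $D'\mid2r$, we get $2r\ge44$. Thus $|L_n|\ge44$, and $d(n_0)\ge44>2^5$ if $n$ is squarefree.

(iv) We may assume $w=2$. Then $d(n)\ge3r/2\ge3|d_K|/4$. On the other hand,
$$\max_{n\le x}\log d(n)\sim\log2\,\frac{\log x}{\log\log x}$$
by \cite[Thm.~317]{HW}. For $n\le|d_K|^{\log\log|d_K|}$ this yields $d(n)\le|d_K|^{\log2+o(1)}$, a contradiction when $|d_K|$ is large.
\end{proof}

\section{Class groups of exponent four}\label{S:Four}

When $G$ has exponent $4$, the restriction on the number of prime factors in Corollary~\ref{C:Ranges} can be removed. Examples are the lattices with forms $x^2+14y^2$ and $x^2+xy+10y^2$.

\begin{theorem}
If the exponent of $G$ divides $4$ and $n$ is squarefree, then $L_n$ is not sporadic.
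\end{theorem}

\begin{proof}
Suppose otherwise. The hypothesis on $G$ passes to quotients. By Lemmas~\ref{L:Reduce} and~\ref{L:Core}, we may therefore assume that $D<-4$ and that $n=p_1\cdots p_s$ is a product of $s\ge2$ active primes. The number $|L_n|/2$ is then the size of a nonempty fibre of the homomorphism
$$(\mathbb{Z}/2\mathbb{Z})^s\to H,\qquad(i_1,\dots,i_s)\mapsto\prod_{j}\gamma_{p_j}^{\,i_j}.$$
It is thus a power of $2$, and Proposition~\ref{P:Div} shows that $|D|$ is a power of $2$.

It follows that $K=\mathbb{Q}(\sqrt{-d})$ with $d\in\{1,2\}$, and that $f$ is even. Such a discriminant has at most two genera, so $G$ is cyclic. Since $H\ne1$, we have $H=\{1,\gamma\}$ and $\gamma_{p_j}=\gamma$ for every $j$.

For an integral ideal $\fb$ of odd norm, let $\beta$ generate $\fb\OO_K$, with $\beta\equiv1\pmod2$ if $d=1$. Then $\beta$ is unique up to sign. Because $f$ is even, $\beta=\pm\lambda$ when $\fb=\lambda\OO$. We may therefore choose $\psi_2$ so that $\psi_2(\fb)=\beta^2$. If $\pi=a+b\sqrt{-d}$ is the generator attached to $\fp$, then
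$$z_p-1=\frac{\pi^2-\overline{\pi}^{\,2}}{\overline{\pi}^{\,2}}=\frac{4ab\sqrt{-d}}{\overline{\pi}^{\,2}}.$$
Let $v$ be the valuation of $K$ above $2$, normalized by $v(2)=1$. Then $v(1-z_p)\ge2$ and $v(1+z_p)=1$. By \eqref{E:Euler}, the two coefficients of $\Theta_2(n)$ on the relevant coset of $H$ are nonzero multiples of
$$\prod_{j=1}^s(1+z_{p_j})\pm\prod_{j=1}^s(1-z_{p_j}).$$
Both of these numbers have valuation $s$, so neither vanishes. This contradicts \eqref{E:Coeff}.
\end{proof}

\section{Conclusion}

The first assertion of Conjecture~\ref{C:BM} remains open when $H\ne1$, for a set of shells of density zero. The difficulty is already visible when $|H|=2$. By \eqref{E:Coeff}, \eqref{E:Euler} and Lemma~\ref{L:Core}, some lattice of such a discriminant has a sporadic shell of norm prime to $D$ if and only if
$$\prod_{j=1}^s\frac{1+z_{p_j}+\dots+z_{p_j}^{e_j}}{1-z_{p_j}+\dots+(-z_{p_j})^{e_j}}=\pm1$$
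for some $s\ge1$, distinct active primes $p_j$, and exponents $e_j\ge1$, where the $z_p$ are formed with $k=2$. The results above restrict any such relation, but we can neither exclude one nor construct one.

\end{document}
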